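\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\move}{\textsf{move}}
\newcommand{\push}{\textsf{push}}
\newcommand{\pop}{\textsf{pop}}
\DeclareMathOperator*{\argmax}{arg\,max}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title{Replicator Dynamics is Turing Complete for Elementary Reasons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Replicator dynamics on a matrix game is a basic model of no-regret learning.
Andrade, Frongillo and Piliouras proved it Turing complete by importing a universal polynomial vector field, which in turn rests on an error-correcting analytic simulation of Turing machines.
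We give a short proof from first principles.
An exponential-weights learner chooses which instruction of a counter program to execute.
Its payoffs arrive in ever sharper bursts, so the errors of successive steps are summable and never need correcting.
The proof uses only elementary calculus.
It yields rational initial conditions and an explicit integer game whose number of actions is linear in the number of machine states.
\end{abstract}

\section{Introduction}\label{sec:intro}
When learning algorithms interact in a game, their strategies form a dynamical system, and one would like to predict where that system goes.
\citet{AFP22} showed that no algorithm can do so in general.
Replicator dynamics on a single matrix game can simulate a universal Turing machine, so whether a trajectory reaches a given set is undecidable.

Their proof is the last link of a long chain.
\citet{GCB08} extend the transition map of a Turing machine to an analytic map that corrects small errors, iterate this map with a differential equation, and make the equation polynomial.
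\citet{CMP21} carry the resulting vector field to the sphere $\mathbb{S}^{17}$.
\citet{AFP22} then make the sphere attracting, move it into the positive orthant, and apply an embedding theorem of \citet{AFP21}.
Recently \citet{Hirota26} simulated counter machines and tag systems directly in two-population replicator dynamics, in order to show that the measure of a basin of attraction can be noncomputable.
That goal demands more than Turing completeness: the computation must survive on an open set of initial conditions and end at an equilibrium.
The three-row construction there, for example, encodes a reversible machine in the return map of a piecewise-linear system and compares the true flow with that system.

In this work, we prove the theorem of \citet{AFP22} without using any of these results (Theorem~\ref{thm:main}).
We write a Turing machine as a process that repeatedly adds one of finitely many vectors to its state, namely the one with the highest linear score.
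We then let exponential weights choose the vector, and deliver the payoffs in periodic bursts of growing size.
Cumulative payoffs are dominated by the latest burst, so the learner holds its choice until the next one.
A translation does not magnify earlier errors, and the new errors are summable, so nothing is ever rounded or corrected.
Finally, six logarithmic derivatives show that this system is replicator dynamics and display its payoff matrix.
As a by-product, the bound of $\binom{76}{18}+1\approx 10^{17}$ actions in \citet{AFP22} drops below $8000$ (Corollary~\ref{cor:size}).

Several ingredients are borrowed, although we prove everything that Theorem~\ref{thm:main} needs.
Simulating a tape by counters is due to \citet{Minsky67}, and selecting instructions by comparing linear quantities is the idea behind the programming language The Waterfall Model \citep{Waterfall}.
Clocked differential equations that iterate maps appear in \citet{Branicky95}.
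Making the errors of a counter machine summable is an idea used for stochastic chemical networks by \citet{SCWB08}, and for replicator dynamics by \citet{Hirota26}.
The passage to a payoff matrix combines the monomial substitution of \citet{BG89} with the correspondence between Lotka--Volterra and replicator equations \citep[Theorem~7.5.1]{HS98}, as in \citet{AFP21}.
What we believe to be new is the system~\eqref{eq:system} and its analysis in Proposition~\ref{prop:track}, which replace the universal polynomial vector field altogether.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matrix Games and Replicator Dynamics}
Write $[m]=\{1,\dots,m\}$, and let $\Delta^m\subset\reals^m$ be the simplex of probability vectors on $m$ actions.
\emph{Replicator dynamics} (RD) on a matrix game $A\in\reals^{m\times m}$ is the equation
\begin{equation}\label{eq:RD}
\dot x_i=x_i\big((Ax)_i-x^\intercal Ax\big),\qquad i\in[m],
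\end{equation}
on $\Delta^m$.
The \emph{trajectory} through $x(0)$ is the set $\{x(t):t\in\reals\}$.
Our results and proofs are unchanged if only times $t\ge0$ are counted.

\subsection{Turing Machines}
We keep the conventions of \citet{AFP22}.
A Turing machine $T=(Q,\Sigma,\delta,q_0,q_{\mathrm{halt}})$ has a finite state set $Q$, the alphabet $\Sigma=\{0,\dots,9\}$, and a transition function $\delta:Q\times\Sigma\to Q\times\Sigma\times\{-1,0,1\}$.
A \emph{tape} is a sequence $w\in\Sigma^\Z$ with finitely many nonzero entries.
The machine starts in state $q_0$.
In a state $q\neq q_{\mathrm{halt}}$ with $\delta(q,w_0)=(q',g',\kappa)$, it overwrites $w_0$ by $g'$, replaces the tape by $(w_{i+\kappa})_{i\in\Z}$, and enters state $q'$.
On reaching $q_{\mathrm{halt}}$ it outputs the current tape.
We encode a tape by the two nonnegative integers
\[
L(w)=\sum_{i\ge1}w_{-i}10^{i-1},\qquad R(w)=\sum_{i\ge0}w_i10^i .
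\]
A tape $w$ \emph{matches} a string $\omega=(\omega_{-k},\dots,\omega_k)$ if $w_i=\omega_i$ for $|i|\le k$.

\begin{definition}[{\citealp[Definitions 1 and 2]{AFP22}}]\label{def:sim}
A vector field \emph{simulates} $T$ if one can explicitly construct a point $\xi_s$ from each tape $s$, and an open set $U_\omega$ from each string $\omega$, so that the trajectory through $\xi_s$ meets $U_\omega$ exactly when $T$ halts on input $s$ with an output matching $\omega$.
It is \emph{Turing complete} if it simulates a universal Turing machine.
\end{definition}

\section{Building a Turing Complete Matrix Game}\label{sec:build}
We turn a Turing machine into a sequence of vector additions in \S\ref{subsec:discrete}, follow that sequence with a differential equation in \S\ref{subsec:track}, and identify the equation with RD in \S\ref{subsec:matrix}.
The main result follows in \S\ref{subsec:main}.

\subsection{Turing Machines as Greedy Vector Additions}\label{subsec:discrete}
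A \emph{rule} is a pair of vectors $\sigma_r,d_r\in\Z^D$, and its \emph{score} at $Z\in\Z^D$ is $\langle\sigma_r,Z\rangle$.
Given $K$ rules, the \emph{run} from $Z^0$ is
\[
Z^{n+1}=Z^n+d_{r_n},\qquad r_n=\argmax_{r\in[K]}\,\langle\sigma_r,Z^n\rangle .
\]
Its \emph{path} is the polygonal line through $Z^0,Z^1,Z^2,\dots$.

\begin{proposition}\label{prop:rules}
From a Turing machine $T$ one can compute $K\le880(|Q|-1)+4$ rules with $\|\sigma_r\|_1\le5$ and $\|d_r\|_\infty\le10$, and three coordinates $H,L,R$, with the following property.
From each tape $s$ one can compute a vector $Z^0$ such that:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item At every step of the run, the highest score is positive and belongs to only one rule.
\item If $T$ does not halt on $s$, coordinate $H$ vanishes along the whole path.
If $T$ halts with output $w$, coordinate $H$ is eventually $1$, and wherever it is positive on the path, coordinates $L,R$ equal $L(w),R(w)$.
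\end{enumerate}
\end{proposition}

\begin{proof}
We first write $T$ as a program with three nonnegative counters: $L$ and $R$ hold the tape, and $S$ is zero between subroutines.
Each instruction tests one counter and has a \emph{zero branch} and a \emph{positive branch}.
A branch adds constants to the counters and names the next instruction.

Let $\move(X,Y,f)$ be the single instruction ``if $X>0$, subtract $1$ from $X$, add $f$ to $Y$, and repeat; otherwise exit''.
For $X\in\{L,R\}$ we use two subroutines.
\begin{itemize}[itemsep=0pt]
\item $\push(X,g)$ replaces $X$ by $10X+g$, using $2$ instructions.
It runs $\move(X,S,10)$ and then $\move(S,X,1)$, adding the digit $g$ to $X$ on exit.
\item $\pop(X)$ removes the last digit of $X$ and branches on it, using $20$ instructions.
A cycle of ten instructions decrements $X$ once per instruction and increments $S$ once per full turn.
The position in the cycle at which $X$ is found to be zero is the digit, and each position exits through its own copy of $\move(S,X,1)$.
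\end{itemize}
The code for a state $q\ne q_{\mathrm{halt}}$ pops a digit $g$ from $R$.
Let $\delta(q,g)=(q',g',\kappa)$.
The code pushes $g'$ onto $L$ if $\kappa=1$, and onto $R$ otherwise.
If $\kappa=-1$, it then pops a digit from $L$ and pushes it onto $R$.
It continues with the code for $q'$.
This takes at most $20+10(2+20+10\cdot2)=440$ instructions per state.
The code for $q_{\mathrm{halt}}$ is one instruction that jumps to a final instruction $H$, which loops forever.
Neither of these two changes a counter.

Now represent a configuration of the program by a vector $Z$ with one coordinate for each counter and one for each instruction.
The current instruction has coordinate $1$, and the other instructions have coordinate $0$.
Let $Z^0$ represent the start of the code for $q_0$ with counters $(L,R,S)=(L(s),R(s),0)$.
Each branch adds a fixed vector $d_r$ to $Z$, and we make each branch a rule.
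If instruction $i$ tests counter $X$, give its zero branch the score $3Z_i-2Z_X$ and its positive branch the score $2Z_i$.
The branches of the current instruction score $3$ and $2$ if $Z_X=0$, and at most $1$ and exactly $2$ if $Z_X\ge1$.
All other branches score at most $0$.
So (i) holds and the run executes the program.
Property (ii) follows because no step entering or staying at $H$ changes a counter.
\end{proof}

\subsection{Exponential Weights Follows the Run}\label{subsec:track}
Fix the rules of Proposition~\ref{prop:rules}, and set
\[
\eta=2^{-1000}/K,\qquad \eps(t)=\eta^6e^{-6t},\qquad a(t)=1-\cos t+\eps(t).
\]
The function $1/a$ has ever sharper peaks near the times $t_n=2\pi n$.
For $y\in\reals^K$ and $z\in\reals^D$, consider the system
\begin{equation}\label{eq:system}
\dot y_r=v_r,\qquad \dot z=\sum_{r}p_rd_r,
\qquad\text{where}\qquad
v_r=\frac{e^{51t+\langle\sigma_r,z\rangle}}{a(t)},\qquad
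p_r=\frac{e^{y_r}}{\sum_je^{y_j}} .
\end{equation}
Thus rule $r$ earns the payoff $v_r$, and $p$ is the exponential-weights response to the cumulative payoffs $y$.
Solutions exist for all $t\in\reals$, since $\dot z$ is bounded and $\dot y$ depends only on $(t,z)$.

Given a run from Proposition~\ref{prop:rules}, let $\bar z(t)=2\pi Z^n+(t-t_n)d_{r_n}$ for $t\in[t_n,t_{n+1}]$.
This is the path of the run, scaled by $2\pi$.

\begin{proposition}\label{prop:track}
If $y(0)=0$ and $\|z(0)-2\pi Z^0\|_\infty\le\frac18$, then $\|z(t)-\bar z(t)\|_\infty\le\frac14$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Let $\eta_n=\eta e^{-t_n}$, so that $\eps(t_n)=\eta_n^6$.
Suppose that $\|z(t_n)-2\pi Z^n\|_\infty\le\frac14$, and write $i=r_n$.
We claim that
\begin{equation}\label{eq:claim}
1-p_i(t)\le\eta_n\qquad\text{for all } t\in[t_n+\eta_n,\ t_{n+1}-\eta_n].
\end{equation}
Since $\|\dot z-d_i\|_\infty\le20(1-p_i)$, the claim implies that $\|z-\bar z\|_\infty$ grows by at most $20(2+2\pi)\eta_n\le180\eta_n$ during $[t_n,t_{n+1}]$.
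As $\sum_n180\eta_n\le360\eta<\frac18$, the proposition then follows by induction on $n$.

To prove the claim, fix such a $t$.
Put $c_r(\tau)=51\tau+\langle\sigma_r,z(\tau)\rangle$ and $E_r=e^{c_r(t_n)}$.
The bounds on $\sigma_r$ and $d_r$ give $1\le\dot c_r\le101$.

\smallskip\noindent\emph{Only the last period matters.}
Since $a(\tau+2\pi)\le a(\tau)$ and $\dot c_r\ge1$, we have $v_r(\tau+2\pi)\ge2v_r(\tau)$.
Integrating gives $y_r(t-2\pi)\le\frac12y_r(t)$ if $t\ge2\pi$.
So, whether or not $t\ge2\pi$,
\begin{equation}\label{eq:window}
\int_Jv_r\le y_r(t)\le2\int_Jv_r,\qquad\text{where } J=[t-2\pi,t]\cap[0,\infty).
\end{equation}

\smallskip\noindent\emph{Within that period, only the burst matters.}
Let $W=[t_n-\eta_n,t_n+\eta_n]\cap[0,\infty)$, which lies in $J$, and let $\mu=\int_W1/a$.
On $[t_n,t_n+\eta_n^3]$ we have $a\le2\eta_n^6$, so $\mu\ge\frac12\eta_n^{-3}$.
Every point of $J\setminus W$ is at distance at least $\eta_n$ from $2\pi\Z$, so there $a\ge1-\cos\eta_n\ge\eta_n^2/3$.
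Also $c_r\le c_r(t_n)+202\pi$ on $J$.
Therefore
\[
\int_{J\setminus W}v_r\le6\pi e^{202\pi}\eta_n^{-2}E_r\le\mu E_r ,
\]
because $12\pi e^{202\pi}<e^{640}<2^{1000}$.
On $W$ we have $\frac12E_r\le e^{c_r}\le2E_r$, because $101\eta_n<\ln2$.
With \eqref{eq:window}, this gives
\begin{equation}\label{eq:sample}
\tfrac12\mu E_r\le y_r(t)\le6\mu E_r\qquad\text{for every } r\in[K].
\end{equation}

\smallskip\noindent\emph{The burst selects the right rule.}
Scores at $Z^n$ are integers, so the score of rule $i$ is at least $1$ and exceeds every other score by at least $1$.
Hence $c_i(t_n)\ge2\pi-\frac54>0$, and $c_i(t_n)-c_r(t_n)\ge2\pi-\frac{10}4>\ln24$ for $r\ne i$.
That is, $E_i\ge1$ and $E_r\le E_i/24$.
Now \eqref{eq:sample} gives $y_i(t)-y_r(t)\ge\mu/4$ for $r\neq i$, and so
\[
1-p_i(t)\le Ke^{-\mu/4}\le4K/\mu\le8K\eta_n^3\le\eta_n .\qedhere
\]
\end{proof}

\subsection{Reading Off the Payoff Matrix}\label{subsec:matrix}
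Let $b(t)=2+\sin t$.
Given a solution of \eqref{eq:system}, let $u(t)$ be the vector of the following $m=3K+10$ positive functions, each of which will be one action of the game:
\begin{equation}\label{eq:actions}
p_r,\ \ v_r,\ \ p_rv_r\quad(r\in[K]);\qquad
e^{z_H},\ \ e^{z_L},\ \ e^{z_R};\qquad
1,\ \ \frac1a,\ \ \frac ba,\ \ \frac\eps a,\ \ \frac1b,\ \ \frac ab,\ \ \frac\eps b .
\end{equation}

\begin{proposition}\label{prop:matrix}
From the rules one can compute $A\in\Z^{m\times m}$ such that, for every solution of \eqref{eq:system}, the curve $x(t)=u(t)/\|u(t)\|_1$ solves RD on $A$ after an increasing reparametrization of $\reals$ that fixes $0$.
\end{proposition}

\begin{proof}
Differentiation gives
\begin{align*}
\frac{\dot\eps}{\eps}&=-6, &
\frac{d}{dt}\ln e^{z_\alpha}&=\sum_j(d_j)_\alpha\,p_j\qquad(\alpha\in\{H,L,R\}),\\
\frac{\dot a}{a}&=\frac ba-\frac2a-\frac{6\eps}a, &
\frac{\dot v_r}{v_r}&=51+\sum_j\langle\sigma_r,d_j\rangle\,p_j-\frac ba+\frac2a+\frac{6\eps}a,\\
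\frac{\dot b}{b}&=\frac1b+\frac\eps b-\frac ab, &
\frac{\dot p_r}{p_r}&=v_r-\sum_jp_jv_j .
\end{align*}
Every right-hand side is an integer combination of entries of $u$.
Every entry of $u$ is a product of integer powers of $\eps,a,b,e^{z_\alpha},v_r,p_r$, and logarithmic derivatives add under products.
Collecting coefficients therefore gives an integer matrix $A$ with $\dot u_i/u_i=(Au)_i$ for all $i\in[m]$.
Then
\[
\frac{\dot x_i}{x_i}=(Au)_i-\sum_jx_j(Au)_j=\|u\|_1\big((Ax)_i-x^\intercal Ax\big).
\]
This is \eqref{eq:RD} in the time variable $\int_0^t\|u(\tau)\|_1\,d\tau$, which ranges over all of $\reals$ because $\|u\|_1\ge1$.
\end{proof}

\subsection{Replicator Dynamics Simulates Every Turing Machine}\label{subsec:main}
It remains to name the initial points and the target sets.
Neither is obtained by running the machine.

\begin{theorem}\label{thm:main}
From any Turing machine $T$ one can compute a matrix game $A\in\Z^{m\times m}$, with $m\le2640(|Q|-1)+22$, such that replicator dynamics on $A$ simulates $T$ from rational initial points.
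In particular, there is a constructible matrix game on which replicator dynamics is Turing complete.
\end{theorem}

\begin{proof}
Take the rules of Proposition~\ref{prop:rules} and the matrix $A$ of Proposition~\ref{prop:matrix}.
The bound on $m=3K+10$ follows from the bound on $K$.

Given a tape $s$, form $Z^0$, and compute $z(0)$ with $\|z(0)-2\pi Z^0\|_\infty\le\frac18$ whose coordinates are logarithms of rational numbers.
Set $y(0)=0$.
At time $0$ all the quantities in \eqref{eq:actions} are rational, so $\xi_s=u(0)/\|u(0)\|_1$ is a rational point in the relative interior of $\Delta^m$.
By Proposition~\ref{prop:matrix}, the trajectory of RD through $\xi_s$ is the curve $x(t)=u(t)/\|u(t)\|_1$, $t\in\reals$.

Write $x[f]$ for the coordinate of $x\in\Delta^m$ belonging to the action labelled $f$ in \eqref{eq:actions}.
On the relative interior of $\Delta^m$ define the continuous functions
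\[
\hat\eps(x)=\frac{x[\eps/a]}{x[1/a]},\qquad
\hat z_\alpha(x)=\ln\frac{x[e^{z_\alpha}]}{x[1]}\qquad(\alpha\in\{H,L,R\}).
\]
At $x(t)$ they equal $\eps(t)$ and $z_\alpha(t)$.
For a string $\omega=(\omega_{-k},\dots,\omega_k)$, let $C_\omega$ be the set of pairs $(L(w),R(w))$ with $w$ matching $\omega$.
It consists of the pairs of nonnegative integers with prescribed residues modulo $10^k$ and $10^{k+1}$, respectively.
Define the open set
\[
U_\omega=\bigcup_{(\lambda,\rho)\in C_\omega}
\big\{x:\ \hat\eps(x)<\eta^6,\ \ \hat z_H(x)>1,\ \ |\hat z_L(x)-2\pi\lambda|<1,\ \ |\hat z_R(x)-2\pi\rho|<1\big\}.
\]

Suppose $T$ halts on $s$ with an output $w$ matching $\omega$.
For large $t$, Proposition~\ref{prop:rules}(ii) gives $(\bar z_H,\bar z_L,\bar z_R)=2\pi\,(1,L(w),R(w))$, so $x(t)\in U_\omega$ by Proposition~\ref{prop:track}.

Conversely, suppose $x(t)$ lies in the part of $U_\omega$ indexed by $(\lambda,\rho)$.
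Then $\eps(t)<\eta^6$, so $t>0$, and Proposition~\ref{prop:track} gives $\bar z_H(t)>0$.
By Proposition~\ref{prop:rules}(ii), $T$ halts with some output $w$, and $(\bar z_L(t),\bar z_R(t))=2\pi\,(L(w),R(w))$.
Each coordinate of this pair is within $\frac54$ of the corresponding coordinate of $2\pi(\lambda,\rho)$.
Hence $(L(w),R(w))=(\lambda,\rho)$, and $w$ matches $\omega$.

So RD on $A$ simulates $T$, and the last assertion is the case of a universal $T$.
\end{proof}

\citet{Rogozhin96} constructed a universal Turing machine with ten symbols and three non-halting states.
Setting $|Q|=4$ in Theorem~\ref{thm:main} gives a concrete bound, which we have not tried to optimize.

\begin{corollary}\label{cor:size}
Replicator dynamics is Turing complete on some integer matrix game with at most $7942$ actions.
\end{corollary}

\section{Undecidable Reachability in No-Regret Learning}\label{sec:undecidable}
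RD is a no-regret learning dynamic \citep{MPP18}, so Theorem~\ref{thm:main} recovers the undecidability of reachability for no-regret learning obtained by \citet{AFP22}.
Since the construction is explicit, the target can be a single linear inequality.

\begin{corollary}\label{cor:undecidable}
There are an integer matrix game and two of its actions $i,j$ for which the following is undecidable: given a rational interior point $x(0)$, does replicator dynamics satisfy $x_i(t)>3x_j(t)$ at some time $t\ge0$?
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to a machine $T$ whose halting problem is undecidable.
Start at $\xi_s$, and let $i,j$ be the actions labelled $e^{z_H}$ and $1$.
By Propositions~\ref{prop:rules} and~\ref{prop:track}, the ratio $x_i/x_j$ stays at most $e^{1/4}<3$ if $T$ does not halt on $s$.
If $T$ halts, the ratio is eventually at least $e^{2\pi-1/4}>3$.
\end{proof}

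\section{Conclusion}\label{sec:conclusion}
Two simple facts suffice for the Turing completeness of replicator dynamics.
Counter programs act by translations, which tolerate summable errors, and a learner that responds to cumulative payoffs holds its choice between bursts.

Like that of \citet{AFP22}, our simulation runs in continuous time on a lower-dimensional invariant set, since the quantities in \eqref{eq:actions} satisfy algebraic relations.
\citet{Hirota26} obtains simulations on open sets of initial conditions, in two-population games as small as $32\times32$, and in other games for discrete-time multiplicative weights.
It would be interesting to know whether those stronger conclusions also have proofs as short as the one given here.

\end{document}
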